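\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\bO}{\boldsymbol{\Omega}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\one}{\mathbf{1}}
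\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Lagrangian Cobordism Functor without Exactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of W.~Li, an embedded exact Lagrangian cobordism $L$ between Legendrians $\Lambda_\pm$ in the boundary of a Weinstein manifold induces a fully faithful functor into the microlocal sheaf category of $\Lambda_+$. We remove the hypotheses that $L$ is exact and embedded. We construct a family of categories over $\Bbbk[T]$, of finite type over $\Bbbk$, whose fibre at every $T\neq0$ is the sheaf category of $\Lambda_+$ and whose fibre at $T=0$ is the source of Li's functor. It gives a fully faithful cobordism functor over $\Bbbk((T))$ on objects lifted to $\Bbbk[[T]]$. Every object lifts when $L$ is weakly exact, and when $L$ is exact we recover a functor over $\Bbbk$. Examples show that neither the lifting nor the change of coefficients can be avoided.
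\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and Background}
Let $(X,\lambda)$ be a stably polarized Weinstein manifold with Liouville field $Z$ and skeleton $\fc_X$, and let $\Bbbk$ be a field. We identify $X\setminus\fc_X$ with the symplectization $\partial_\infty X\times\R_s$. For closed Legendrians $\Lambda_\pm\subset\partial_\infty X$, consider the relative skeleta and their microlocal sheaf categories \cite{NS},
$$\fc_\pm=\fc_X\cup(\Lambda_\pm\times\R),\qquad \cC_\pm=\mu Sh_{\fc_\pm}(\fc_\pm).$$
Superscripts $c$ and $b$ denote compact and proper objects.

\begin{theorem}[Li \cite{Li1}]\label{li}
Let $L$ be an embedded exact Lagrangian cobordism from $\Lambda_-$ to $\Lambda_+$, with Maslov data, whose primitive is constant on each of the two ends. Then there is a functor
$$\cC_+^c\longrightarrow\cC_-^c\otimes_{Loc^c(\Lambda_-)}Loc^c(L)$$
with a fully faithful adjoint $\cC_-^b\times_{Loc^b(\Lambda_-)}Loc^b(L)\hookrightarrow\cC_+^b$, compatible with concatenation.
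\end{theorem}

Exactness, embeddedness and the condition on the primitive together ensure that $\fc_X\cup L$ lifts to a Legendrian in $X\times\R$ without Reeb chords. The gapped specialization of Nadler--Shende \cite{NS} then applies.

Many natural cobordisms violate these hypotheses. The Harvey--Lawson solid torus filling the Clifford torus is not exact, and neither are the fillings studied by Treumann--Zaslow \cite{TZ}. Traces of Legendrian regular homotopies are only immersed. The primitive of an exact cobordism can take different values on different components of $\Lambda_-$ \cite{Ch}. The statement of Theorem \ref{li} is false in this generality. We show that its source is nevertheless always a degeneration of its target.

\subsection{Main Results}
A conical neighbourhood of $\Lambda_\pm\times\R$ is identified with a neighbourhood of the zero section in $T^*(\Lambda_\pm\times\R_s)$, in such a way that $Z=\partial_s+\xi\partial_\xi$, where $\xi$ is the fibre coordinate.

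\begin{definition}\label{cob}
A \emph{Lagrangian cobordism} from $\Lambda_-$ to $\Lambda_+$ is the image $L\subset\partial_\infty X\times\R$ of a proper Lagrangian immersion such that
\begin{enumerate}
\item its only multiple points are finitely many transverse double points;
\item for $s\ll0$ it is $\Lambda_-\times\R$;
\item for $s\gg0$ it is the graph over $\Lambda_+\times\R$ of a closed $1$-form $\eta$ on $\Lambda_+$.
\end{enumerate}
Put $K=\fc_X\cup L$. We call $L$ \emph{integral} if there is a continuous function $f:K\to\R/2\Z$, zero near $\fc_X$, with $df=\lambda$ on every branch of $L$. An integral cobordism is \emph{weakly exact} if $f$ has degree zero on every loop in $K$ that is contractible in $X$. It is \emph{exact} if $f$ lifts to a continuous function $K\to\R$.
\end{definition}

The usual cylindrical end is the case $\eta=0$. The Harvey--Lawson filling needs $\eta\ne0$.

\begin{remark}\label{perturb}
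Integrality is only a normalization. The local primitives of $\lambda$ define a class in $H^1(L,\Lambda_-;\R)$. Replace $L$ by the graph of a small closed $1$-form which vanishes near the double points and the negative end, and is pulled back from $\Lambda_+$ on the positive end. This can change the class by any small amount, so we can make it rational. Translation by $s$ then multiplies it by $e^s$. Neither step changes $\Lambda_\pm$ or the category $\cE_L$ below. From now on all cobordisms are integral.
\end{remark}

The graph of $f$ is a Legendrian in $X\times\R/\Z$ homeomorphic to $K$. Let $\mu Sh_K$ and $\mu Sh_L$ denote microlocal sheaves along this graph, and put
$$\cE_L=\mu Sh_K(K)=\cC_-\times_{\mu Sh_{\Lambda_-}(\Lambda_-)}\mu Sh_L(L).$$
If $L$ is embedded and has Maslov data, then $\mu Sh_L\simeq Loc_L$ \cite{Gui}. In that case $\cE_L^c$ and $\cE_L^b$ are the tensor product and the fibre product in Theorem \ref{li}.

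\begin{theorem}\label{main}
For every Lagrangian cobordism $L$ from $\Lambda_-$ to $\Lambda_+$, there is a compactly generated $\Bbbk[T]$-linear category $\cD_L$, with $\cD_L^c$ of finite type over $\Bbbk$, such that
$$\cD_L\otimes_{\Bbbk[T]}\Bbbk[T^{\pm1}]\simeq\cC_+\otimes_\Bbbk\Bbbk[T^{\pm1}],\qquad
\cD_L\otimes_{\Bbbk[T]}\Bbbk[T]/(T)\simeq\cE_L .$$
\end{theorem}

Write $m:\cD_L\to\cE_L$ for the restriction to $T=0$. Put $\OO=\Bbbk[[T]]$ and $\KK=\Bbbk((T))$, and consider the categories of proper objects
$$\cD^b_{L,\OO}=\mathrm{Fun}^{\rm ex}_{\Bbbk[T]}(\cD_L^{c,\rm op},\mathrm{Perf}\,\OO),\qquad
\cC^b_{+,\KK}=\mathrm{Fun}^{\rm ex}_{\Bbbk}(\cC_+^{c,\rm op},\mathrm{Perf}\,\KK).$$
An object $F\in\cD^b_{L,\OO}$ has a reduction $F_0\in\cE_L^b$, and we call $F$ a \emph{lift} of $F_0$. The \emph{cobordism functor} sends $F$ to its generic fibre $\Phi_L(F)\in\cC^b_{+,\KK}$.

\begin{theorem}\label{functor}
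Let $L$ be any Lagrangian cobordism from $\Lambda_-$ to $\Lambda_+$.
\begin{enumerate}
\item For $F,G\in\cD^b_{L,\OO}$, the $\OO$-module $\Hom(F,G)$ is perfect, with reduction $\Hom(F_0,G_0)$. The functor
$$\Phi_L:\cD^b_{L,\OO}\otimes_\OO\KK\hookrightarrow\cC^b_{+,\KK}$$
is fully faithful.
\item Every $E\in\cE_L^b$ with $\Ext^2(E,E)=0$ has a lift.
\item If $L$ is weakly exact, then $m$ has a section. All objects of $\cE_L^b$ lift functorially, and there is a fully faithful functor $\cE_L^b\otimes_\Bbbk\KK\hookrightarrow\cC^b_{+,\KK}$.
\item If $L$ is exact, the section can be chosen so that over $T\ne0$ it is the base change of a fully faithful functor $\cE_L\to\cC_+$ which preserves limits and colimits.
\end{enumerate}
\end{theorem}

The functor in (4) has a left adjoint that preserves compact objects. Thus (4) recovers the existence and full faithfulness in Theorem \ref{li}. One would like the conclusion of (4), or at least of (3), for every $L$. Both hopes are false.

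\begin{proposition}\label{sharp}
There are embedded Lagrangian cobordisms with Maslov data of the following two kinds.
\begin{enumerate}
\item $L$ is weakly exact, but over a finite field there is no fully faithful functor $\cE_L^b\to\cC_+^b$.
\item $\cE_L^b\ne0$ and $\cC_+=0$ over every field, and no nonzero local system on $L$ has a lift.
\end{enumerate}
\end{proposition}

\begin{remark}
We assume a stable polarization on $X$, as the proof in \cite{Li1} does. We do not prove a concatenation formula for the families $\cD_L$. We also do not construct an isomorphism between the functor in (4) and the nearby cycle functor of \cite{Li1}.
\end{remark}

\subsection{Relations with Other Works}

\subsubsection{Exact Lagrangians}
Li \cite{Li2} described the functor of Theorem \ref{li} as a correspondence when the contact manifold is a $1$-jet bundle. That description also gives a functor for certain immersed exact cobordisms, after the choice of a right inverse to a restriction functor. Li--Nadler--Shende \cite{LNS} treat exact Lagrangian correspondences. The Floer theoretic counterpart of full faithfulness is Sylvan's theorem that Viterbo restriction is a homological epimorphism \cite{Syl}. Our proof of Theorem \ref{functor}(4) follows the pattern of Guillermou \cite{Gui} and Jin--Treumann \cite{JT}.

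\subsubsection{Non-exact Lagrangians}
The idea that translation in an extra variable produces the Novikov parameter is Tamarkin's \cite{Tam}. Asano--Ike \cite{AI} used a circle valued variable and doubling for rational Lagrangian immersions. The closest earlier work is that of Ike--Kuwagaki \cite{IK} and Kuwagaki--Petr--Shende \cite{KPS}. The former construct a microlocal category of a Weinstein manifold over the Novikov ring, and quantize Lagrangians with sheaf theoretic bounding cochains. The latter study rational Lagrangians through their Legendrian lifts and an exact filling of the prequantization bundle, a device we also use. Theorem \ref{functor}(2) is the analogue of the obstruction theory in \cite{FOOO,IK}.

To our knowledge, the new points are that the family is defined over $\Bbbk[T]$ and has finite type, that its fibres are precisely the two categories of Theorem \ref{li}, and that $\Phi_L$ is fully faithful into the sheaf category of the skeleton $\fc_+$.

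\subsubsection{Swappable stops}
The graph of $f$ returns to itself after one turn of the circle, so it resembles a swappable stop. Proposition \ref{modT} is a version of the wrap-once triangle of Sylvan \cite{Syl} and Kuo--Li \cite{KL}.

\subsection{Applications to Legendrians}
The exact triangles deduced from Theorem \ref{li} in \cite{Li1} become inequalities, and these no longer involve $T$.

\begin{corollary}\label{exist}
Let $L$ be an embedded Lagrangian cobordism with Maslov data, not necessarily exact. Let $F_-\in\cC_-^b$, and let $\mathscr L$ be a local system of rank $r$ on $L$ extending the microlocalization of $F_-$. Suppose that
$$\Ext^2(F_-,F_-)=0,\qquad H^2(L,\Lambda_-;\mathscr{E}nd\,\mathscr L)=0.$$
Then, over a finite extension of $\Bbbk$, there is $F_+\in\cC_+^b$ of microlocal rank $r$ along $\Lambda_+$ such that for all $j$
$$\dim\Ext^j(F_+,F_+)\le\dim\Ext^j(F_-,F_-)+\dim H^j(L,\Lambda_-;\mathscr{E}nd\,\mathscr L).$$
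\end{corollary}

For example, a Legendrian has a microlocal rank $1$ sheaf over a finite extension of $\Bbbk$ as soon as it has an embedded filling with Maslov data and $H^2(L;\Bbbk)=0$. This covers all surfaces without closed components, and all $3$-dimensional handlebodies, of Maslov class zero.

\subsection{Organization of the Paper}
Section \ref{prelim} develops two tools, the action of complete contact flows on quotient categories of sheaves and a description of microlocal sheaves as such a quotient. Section \ref{proofs} proves Theorems \ref{main} and \ref{functor}. Section \ref{apps} proves Corollary \ref{exist} and Proposition \ref{sharp}.

\subsection{Conventions}
Geometric conventions: For $\tau>0$, we write $\tau\cdot x$ for the image of $x$ under the Liouville flow at time $\log\tau$. The space $\C^k$ carries the radial Liouville form. After a perturbation \cite[Section 7.7]{GPS}, $X$ and $\lambda$ are real analytic, and $Z$ is linear and diagonal in analytic coordinates near each zero. A set is \emph{tame} if it is locally definable in $\R_{\rm an,exp}$ \cite{DM}. We use this class in place of subanalytic sets because it contains smooth cut-off functions. We assume that $\Lambda_\pm$, the chart at the positive end and the graph of $f$ are tame. This is arranged by a small Legendrian perturbation, approximating local generating functions by polynomials one chart at a time.

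Categorical conventions: Categories are $\Bbbk$-linear and stable, complexes are unbounded, and $\Hom$ denotes the complex of morphisms. Finite type is meant in the sense of \cite{TV}. A category of finite type is smooth, so its proper modules are compact \cite{TV}.

\section{Preliminaries in Sheaf Theory}\label{prelim}

\subsection{Quotient Categories}
Let $N$ be a manifold and $\Omega\subset T^{*,\infty}N$ an open set. Put
$$\cQ(\Omega)=Sh(N)/Sh_{\Omega^c}(N),$$
and write $\Hom_\Omega$ for its morphisms. The sheaf of categories $\mu Sh$ is the sheafification of $\cQ$. An object $F\in\cQ(\Omega)$ has a singular support $SS(F)$, closed in $\Omega$. For a closed set $\Gamma$, let $\cQ_\Gamma(\Omega)$ consist of the objects with $SS(F)\subset\Gamma$.

Singular support conditions are detected by a set of test objects and are preserved by limits and colimits \cite[Section 3]{GV}. Hence all these categories are presentable. For $O\subset\Omega$, the restriction $\cQ(\Omega)\to\cQ(O)$ has fully faithful left and right adjoints. We have $\Hom_\Omega(F,G)=\Hom_O(F,G)$ if $F$ is left orthogonal, or $G$ is right orthogonal, to all objects that vanish on $O$.

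For an increasing union $\Omega=\bigcup O_n$ we have
\begin{equation}\label{limit}
\cQ(\Omega)\simeq\lim_n\cQ(O_n).
\end{equation}
Indeed, this functor is conservative. Its left adjoint sends $(F_n)$ to the colimit of the images of the $F_n$ under the left adjoints. That colimit restricts to $F_n$ on $O_n$, so the left adjoint is fully faithful.

We use the K\"unneth formula of Zhang \cite{Zh}: for a manifold $B$ and a conic open set $O\subset T^*B$,
\begin{equation}\label{kunneth}
\cQ(\Omega\times O)\simeq\cQ(\Omega)\otimes\big(Sh(B)/Sh_{O^c}(B)\big).
\end{equation}
In particular, $\cQ(\Omega\times T^*B)$ is the category of $\cQ(\Omega)$-valued sheaves on $B$. For a closed conic set $W\subset T^*B$, its objects with singular support in $\Gamma\times W$ form $\cQ_\Gamma(\Omega)\otimes Sh_W(B)$.

\subsection{Functors for Complete Contact Flows}
Fix a contact form $\alpha$ on $\Omega$, and let $H$ be a function on $\Omega$ whose contact flow $\phi_s$ is complete. The flow need not extend to $T^{*,\infty}N$. For an open interval $I$, give $\Omega\times T^*I$ the contact form $\alpha+\sigma\,ds$.

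\begin{proposition}\label{flow}
For every $s\in I$, the stalk at $s$ is an equivalence
$$\cQ_{\{\sigma=-H\}}(\Omega\times T^*I)\xrightarrow{\sim}\cQ(\Omega).$$
If $\mathbb F$ is the family with stalk $F$ at $0$, then $SS(\mathbb F)$ is the movie of $SS(F)$. Its stalk $\phi_sF$ at $s$ has singular support $\phi_s(SS(F))$.
\end{proposition}

\begin{proof}
By \eqref{limit} we may assume that $I$ is bounded. Exhaust $\Omega$ by relatively compact open sets $O_n$. By completeness, the sets
$$\mathbf O_n=\{(\phi_s(p),s,\sigma):p\in O_n,\ s\in I,\ \sigma\in\R\}$$
exhaust $\Omega\times T^*I$. For fixed $n$, cut off $H$ outside a compact neighbourhood of $\bigcup_{s\in I}\phi_s(O_n)$. Composition relative to $I$ with the kernel of \cite{GKS} is an autoequivalence of $Sh(N\times I)$, compatible with restriction to slices. On singular supports it carries $O_n\times T^*I$ to $\mathbf O_n$, and there it carries $\{\sigma=0\}$ to $\{\sigma=-H\}$.

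By \eqref{kunneth}, the objects of $\cQ_{\{\sigma=0\}}(O_n\times T^*I)$ are the constant families. So the stalk functor $\cQ_{\{\sigma=-H\}}(\mathbf O_n)\to\cQ(\phi_sO_n)$ is an equivalence, with the stated effect on singular supports. These functors do not depend on the cut-offs, and we pass to the limit using \eqref{limit}.
\end{proof}

Thus each $\phi_s$ is an autoequivalence of $\cQ(\Omega)$. If $\sigma\le0$ on $SS(\mathbb F)$, for instance if $H\geq0$, then for $a\le b$ we have the continuation map \cite{GKS,Kuo}
$$\phi_aF\xleftarrow{\ \sim\ }\Gamma([a,b],\mathbb F)\longrightarrow\phi_bF.$$

\begin{lemma}\label{cont}
Let $I$ be an open interval.
\begin{enumerate}
\item If $O\subset\Omega$ is open and $H$ vanishes on $O\cap\phi_s(SS(F))$ for all $s\in I$, then $\mathbb F|_I$ is a constant family in $\cQ(O)$.
\item If $0\in I$ and a second complete Hamiltonian agrees with $H$ on $\phi_s(SS(F))$ for all $s\in I$, then it defines the same family over $I$, and the same continuation maps.
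\item If $H\ge0$ and $H$ vanishes on $SS(G)$, then the cone of any continuation map is both left and right orthogonal to $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{kunneth}, and (2) from the uniqueness in Proposition \ref{flow}. For (3), let $c:\mathrm{id}\to\phi$ be the continuation map. By (1), $c_G$ is invertible. For $u:G\to F$ we have $c_F\circ u=\phi(u)\circ c_G$, so composition with $c_F$ is an isomorphism on $\Hom(G,-)$. For $u:F\to G$ we have $\phi(u)\circ c_F=c_G\circ u$, which gives the other orthogonality.
\end{proof}

\subsection{Antimicrolocalization}
Let $(Y,\mu)$ be an exact symplectic manifold and $J\ni0$ an open interval. Suppose that $\Omega=Y\times J$, with contact form $dz-\mu$, is an open subset of $T^{*,\infty}N$. Put $\Gamma=Y\times\{0\}$, and for compact $A\subset\Gamma$ put
$$\cP(A)=\colim_{O\supset A}\cQ_\Gamma(O).$$
The next two statements are a form of the antimicrolocalization of \cite{Gui,NS}, using cones of continuation maps as in \cite{KL}. This form will be compatible with convolution.

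\begin{lemma}\label{compact}
The functor $\cP(A)\to\mu Sh_\Gamma(A)$ is an equivalence for every compact $A\subset\Gamma$.
\end{lemma}

\begin{proof}
The two sides agree on points. Sheaves on $\Gamma$ can be described by their values on compact sets \cite[Theorem 7.3.4.9]{HTT}, and on a manifold equivalences are detected on stalks. It therefore suffices to prove, with $A_{12}=A_1\cap A_2$, that
$$\cP(A_1\cup A_2)\xrightarrow{\sim}\cP(A_1)\times_{\cP(A_{12})}\cP(A_2).$$

Take neighbourhoods $O_i\supset A_i$ and put $O_{12}=O_1\cap O_2$. Choose $h_i:\Omega\to[0,1]$, compactly supported in $O_i$ and equal to $1$ near $A_i$. Let $\Theta_{12}$ and $\theta_i$ be the time $\epsilon$ flows of $h_1h_2$ and of $h_i-h_1h_2$, and put $\Theta_i=\theta_i\Theta_{12}$. There are continuation maps $\mathrm{id}\to\Theta_{12}\to\Theta_i$. For $I\in\{1,2,12\}$ let $w_I=\Fib(\mathrm{id}\to\Theta_I)$. The resulting maps $w_{12}\to w_i\to\mathrm{id}$ have three properties.
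\begin{itemize}
\item[(a)] The functor $w_I$ kills the objects that vanish on $O_I$, and its values are left orthogonal to them.
\item[(b)] The map $w_{12}\to w_i$ is an isomorphism near $A_{3-i}$.
\item[(c)] If $SS(F)\subset\Gamma$ near $A_I$ and $\epsilon$ is small, then $w_IF\to F$ is an isomorphism near $A_I$.
\end{itemize}
Properties (a) and (b) follow from Lemma \ref{cont}. For (c), note that $z(\Theta_I^{-1}p)=-\epsilon+O(\epsilon^2)$ uniformly in $p\in A_I$. Hence $\Theta_IF$ vanishes near $A_I$.

For essential surjectivity, let $F_i$ represent an object of $\cP(A_i)$, and let $u:F_1\simeq F_2$ be an isomorphism near $A_{12}$. Shrink the $O_i$ so that $u$ is defined on $O_{12}$. By (a), it induces $w_{12}F_1\simeq w_{12}F_2$ in $\cQ(\Omega)$. Let $F$ be the pushout of $w_1F_1\leftarrow w_{12}F_1\to w_2F_2$. By (b) and (c), the maps $F_i\leftarrow w_iF_i\to F$ are isomorphisms near $A_i$. By naturality they induce $u$ near $A_{12}$.

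For full faithfulness, let $F,G$ represent objects of $\cP(A_1\cup A_2)$. Let $D(O_1,O_2)$ be the cone of
$$\Hom_{O_1\cup O_2}(F,G)\to\Hom_{O_1}(F,G)\times_{\Hom_{O_{12}}(F,G)}\Hom_{O_2}(F,G),$$
and let $D$ be its colimit as the $O_i$ shrink. Fix $O_1,O_2$ and put $W=w_1F\sqcup_{w_{12}F}w_2F$. Replace the four occurrences of $F$ by the fixed objects $W,w_1F,w_{12}F,w_2F$, to obtain $D'(O_1,O_2)$ and its colimit $D'$. By (a), $D'(O_1,O_2)=0$. By (b) and (c), $D\to D'$ is an isomorphism. So $D(O_1,O_2)\to D$ is zero for all $O_1,O_2$, and $D=0$.
\end{proof}

Call $(Y,\mu)$ \emph{star-shaped} if its negative Liouville flow is defined for all positive times, and eventually takes each compact set into one fixed compact set. There is then a compact invariant set $A$, the attractor, towards which every compact set converges.

\begin{proposition}\label{star}
If $Y$ is star-shaped with attractor $A$, then
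$$\cQ_\Gamma(Y\times J)\xrightarrow{\sim}\mu Sh_\Gamma(\Gamma)\xrightarrow{\sim}\mu Sh_\Gamma(A).$$
\end{proposition}

\begin{proof}
Let $\psi_s$, $s\ge0$, be the flow of the Hamiltonian $-z$. It is the negative Liouville flow on $Y$, together with $z\mapsto e^{-s}z$. Call an open set $O\supset A$ good if it is relatively compact and $\psi_sO\subset O$ for all $s\ge0$.

Let $O$ be good, and cut off $-z$ outside a neighbourhood of $\overline O$. The flow induces an equivalence $\cQ_\Gamma(O)\to\cQ_\Gamma(\psi_sO)$. We claim that it is isomorphic to the restriction functor. Suppose that $SS(F)\cap O\subset\Gamma$ and $O'\Subset\psi_sO$. By Lemma \ref{cont}(1), the family $\mathbb F$ is constant in $\cQ(O')$ over a neighbourhood of $[0,s]$. So the natural maps $F\leftarrow\Gamma([0,s],\mathbb F)\to\psi_sF$ are isomorphisms on $\psi_sO$, which proves the claim.

The sets $\psi_sO$ form a neighbourhood basis of $A$. Hence $\cQ_\Gamma(O)\simeq\cP(A)$ for every good $O$. Good sets exhaust $Y\times J$, so $\cQ_\Gamma(Y\times J)\simeq\cP(A)$ by \eqref{limit}. If $A\subset B\subset\Gamma$ is compact and $\psi_sB\subset B$, then good sets form a neighbourhood basis of $B$, so $\cP(B)\simeq\cP(A)$. Such sets $B$ exhaust $\Gamma$, and Lemma \ref{compact} completes the proof.
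\end{proof}

\subsection{Sheaf Categories of Weinstein Manifolds}

\begin{lemma}\label{embed}
For large $k$, there are a closed manifold $N$ and an open contact embedding
$$\Omega=X\times\C^k\times\R_u\hookrightarrow T^{*,\infty}N,$$
compatible with the stable polarizations, such that $\pi_1(X)\to\pi_1(N)$ is injective.
\end{lemma}

\begin{proof}
Let $X_0\subset X$ be a Weinstein domain with completion $X$. Take for $N$ the boundary of a disc bundle of large rank over $X_0$. Choose the bundle so that $X_0$ is a retract of $N$ and $TN|_{X_0}$ is stably the polarization. Gromov's $h$-principle \cite[Theorem 12.3.1]{EM} and the contact neighbourhood theorem then embed a small set $D_0=X_0\times B^{2k}\times[-\epsilon,\epsilon]$ as required; compare \cite[Section 7]{GPS}.

It remains to embed $\Omega$ in $D_0$ by a map that is the identity near the skeleton. We argue as for star-shaped domains in \cite{EKP}. Let $\psi_s$ be the flow of $-u$, and put $D_s=\psi_s(D_0)$. Starting from $\iota_{-1}=\mathrm{id}$, we construct contactomorphisms $\iota_n$ of $\Omega$ with $\iota_n(D_{-n})\subset\mathrm{int}\,D_0$. Given $\iota_n$, choose $\delta>0$ with $\iota_n(D_{-n})\subset D_{3\delta}$. Cut off $-u$ so that it vanishes on $D_{3\delta}$ and is unchanged outside $D_{2\delta}$. Let $\iota_{n+1}$ be $\iota_n$ followed by this flow for a long time. Then $\iota_{n+1}=\iota_n$ on $D_{-n}$, and the limit is the desired embedding.
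\end{proof}

By definition \cite{NS}, microlocal sheaves on $X\times\R$ are microlocal sheaves on $\Omega$ supported in $X\times\R^k\times\R$. We will omit the factor $\R^k\times\{u=0\}$ from singular support conditions. With this convention Proposition \ref{star} reads $\cC_+\simeq\cQ_{\fc_+}(\Omega)$.

We also recall a standard finiteness property.

\begin{lemma}\label{finite}
Let $\Lambda$ be a closed tame isotropic subset of a stably polarized analytic contact manifold, and let $A\subset\Lambda$ be compact and tame. Then $\mu Sh_\Lambda(A)$ is compactly generated, and $\mu Sh^c_\Lambda(A)$ is of finite type.
\end{lemma}

\begin{proof}
We use the results of \cite[Section 3]{Nad} and \cite[Section 4]{GPS}. They rest on stratification and triangulation theorems, which hold for tame sets \cite{DM}. The sheaf $\mu Sh_\Lambda$ is constructible, and its restriction functors preserve limits and colimits. After a contact transformation, each stalk has the form $Sh_{\Lambda'}(B)/Loc(B)$ for a ball $B$. Its category of compact objects is obtained from the perfect modules over a finite poset by killing finitely many objects, so it is of finite type. A triangulation of $A$ expresses $\mu Sh^c_\Lambda(A)$ as a finite colimit of these categories. Finite colimits preserve finite type.
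\end{proof}

\subsection{Sheaves on the Circle}\label{circle}
We recall Tamarkin's formalism; see \cite{Tam,GS}. Let $\pi:\R\to S=\R/\Z$ be the projection, $(t,\tau)$ the coordinates on $T^*S$, and $R_a$ the rotation by $a$. Convolution $*$ makes $Sh_{\tau\ge0}(S)$ symmetric monoidal, with unit
$$\one=\pi_!\Bbbk_{(-\infty,0)}[1],\qquad\End(\one)=\Gamma_{\{0\}}(S,\one)=\Bbbk[T].$$
Here $T$ is the continuation map $\one=R_{-1}\one\to\one$. The subcategory $Loc(S)$ is the category of $\Bbbk[T^{\pm1}]$-modules. For $a>0$ put
$$A_a=\Cone(R_{-a}\one\to\one)=\pi_!\Bbbk_{[-a,0)}[1].$$

For any presentable category $\cA$, the category $\cA\otimes Sh_{\tau\ge0}(S)$ is $\Bbbk[T]$-linear. Its objects $G$ satisfy $G*A_a=\Cone(R_{-a}G\to G)$, and in particular $G*A_1=G/T$. We need three more facts, which also hold with $\R$ in place of $S$.
\begin{itemize}
\item[(S1)] $G=\lim_{a\downarrow0}R_aG$. This holds because the sections of $G$ over an open interval depend only on its right endpoint.
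\item[(S2)] $G*A_a$ is right orthogonal to $\cA\otimes Sh_{\tau\le0}(S)$. Indeed, $A_a$ has convolution dual $\pi_!\Bbbk_{[0,a)}$, which annihilates that subcategory.
\item[(S3)] The left orthogonal of $\cA\otimes Sh_{\tau\le0}(S)$ is generated under colimits by the objects $P\otimes\pi_!\Bbbk_{[a,b)}$. So each of its objects $C$ has $\tau\ge0$ and satisfies $\colim_{a\to\infty}R_aC=0$.
\end{itemize}

\section{Proof of the Main Results}\label{proofs}

\subsection{Construction of the Family}
Give $X\times T^*S$ the Liouville form $\lambda-\tau\,dt$, and define
$$\fC=\{(\tau\cdot x,f(x),\tau):x\in K,\ \tau>0\}\ \cup\ (\fc_+\times S\times\{0\}),\qquad\cD_L=\mu Sh_\fC(\fC).$$
The set $\fC$ is conic and isotropic. It is closed, because the limit points of $\tau\cdot K$ as $\tau\to0$ lie in $\fc_+$.

\begin{lemma}\label{ft}
The categories $\cC_+$, $\cE_L$ and $\cD_L$ are compactly generated, and their compact objects form categories of finite type.
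\end{lemma}

\begin{proof}
We first check that $\fC$ is tame, following \cite[Section 7.7]{GPS}. Since $Z$ is gradient-like, a negative trajectory starting in a given compact set splits into a bounded number of pieces, each of which has bounded duration or lies in a linearizing box. In a box the flow is $x_i\mapsto\tau^{a_i}x_i$. So the set of triples $(x,\tau,\tau\cdot x)$, with $x$ in a compact tame set and $0<\tau\le1$, is obtained from finitely many relatively compact tame relations by unions and compositions. Hence it is tame in $X\times\R\times X$.

This deals with any compact part of $K$. On the positive end $f$ is a function $g(q)$ of $q\in\Lambda_+$, with $dg=\eta$. In the chart at that end, the corresponding part of $\fC$ is
\begin{equation}\label{end}
\xi=\tau\,dg(q),\qquad t=g(q),\qquad\tau>0,
\end{equation}
which is tame as well.

By Proposition \ref{star}, $\cC_+$ and $\cD_L$ are the sections over the compact sets $\fc_X$ and $\fc_X\times S$. Since $\mu Sh_K$ is locally constant on the positive end, $\cE_L$ is the category of sections over a compact truncation of $K$. Now apply Lemma \ref{finite}.
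\end{proof}

Let $\Omega$ be as in Lemma \ref{embed}, and let $\lambda'$ be the Liouville form of $X\times\C^k$. The open set $\bO=\Omega\times T^*S\subset T^{*,\infty}(N\times S)$ has contact form $\alpha=du-\lambda'+\tau\,dt$. Proposition \ref{star} and \eqref{kunneth} give
$$\cD_L\simeq\cQ_\fC(\bO)\subset\cQ(\Omega)\otimes Sh_{\tau\ge0}(S).$$
This subcategory is closed under colimits, so it inherits a $\Bbbk[T]$-linear structure.

On $\bO_+=\bO\cap\{\tau>0\}$ we change coordinates. For $x'\in X\times\C^k$ put
$$y=\tau^{-1}\cdot x',\qquad b=\log\tau,\qquad c=u/\tau,\qquad z=t+c+bc/2.$$
Then $\alpha/\tau=dz-\lambda'(y)-\frac12(b\,dc-c\,db)$, and so
$$\bO_+\cong X\times\C^{k+1}\times S_z.$$
In these coordinates $R_a$ is the Reeb flow, and the singular support condition $\fC$ becomes
$$\bK=\{(x,w,f(x)):x\in K,\ w\in\R^{k+1}\}.$$
Along $\{u=0,\tau=1\}$, the two lifts of $T(X\times\C^k)$ to the contact distribution, along $\partial_u$ and along $\partial_t$, are joined by a linear homotopy. So the stable polarization is still that of $X$, and $\mu Sh_\bK(\bK)=\cE_L$.

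\subsection{A Neighbourhood of the Cobordism}

\begin{lemma}\label{nbhd}
There are an open neighbourhood $U$ of $K$, a smooth extension $f:U\to\R/2\Z$, and a smooth function $\chi:X\to[0,1]$ supported in $U$ and equal to $1$ near $K$, with the following properties.
\begin{enumerate}
\item $(U,\lambda-df)$ is star-shaped, its Liouville flow preserves $K$, and $K\subset U$ is a homotopy equivalence.
\item If $\beta:\R\to\R$ is compactly supported or constant, the Hamiltonian $H_\beta=\chi(x)\beta(z')$ is complete on the contactization $U\times\C^{k+1}\times\R_{z'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\widehat L$ be the domain of the immersion. Let $X_0=\fc_X\cup\{s\le s_0\}$, where $L$ is cylindrical for $s\le s_0+1$. Give $\widehat L$ a metric that is cylindrical on the ends and flat near the double points. Over $\{s\ge s_0-1\}$, choose a Weinstein immersion of a tube $\{|\xi|<\delta\}\subset T^*\widehat L$ into $X$. We take it to be the standard chart on the negative end, the standard chart translated by $\eta$ on the positive end, and the standard plumbing at the double points. Let $U$ be the union of its interior with $\mathrm{int}\,X_0$.

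Choose a vector field $v$ on $\widehat L$ which equals $\partial_s$ near $X_0$ and for $s\gg0$, and equals $\frac12q\,\partial_q$ in flat coordinates near the double points. Cut it off to zero elsewhere, radially near the double points and slowly on the positive end, so that $\langle\nabla_wv,w\rangle\le\frac12|w|^2$. Let $Z'$ be the sum of $\xi\partial_\xi$ and the cotangent lift of $v$. It is a Liouville field tangent to $\widehat L$, and $Z'|\xi|^2\ge|\xi|^2$.

Near $X_0$ we have $Z'=Z$. At a double point, $Z'$ is the radial field for both branches. So for small $\delta$ it defines a Liouville field on $U$. Its negative flow preserves $U$, contracts $|\xi|$, and pulls in the positive end. Thus $U$ is star-shaped. By construction $K\subset U$ is a homotopy equivalence. The Liouville form of $Z'$ vanishes on $L$ and equals $\lambda$ on $X_0$, so it is $\lambda-df$ for an extension of $f$.

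Finally choose $\chi$ to be a function of $|\xi|$ on the positive end. The vector field of $H_\beta$ is supported over $\supp\chi$, is bounded in the directions of $U$ and $z'$, and grows linearly in $\C^{k+1}$. So it is complete.
\end{proof}

Put $z'=z-f(x)$. For an open interval $J$ of length less than $1$, this coordinate identifies
$$V_J=U\times\C^{k+1}\times J$$
with an open subset of $\bO_+$. If $0\in J$, then Proposition \ref{star} gives
\begin{equation}\label{local}
\cQ_\bK(V_J)\simeq\cE_L.
\end{equation}
If $G$ has singular support in $\bK$ on some such $V_J$, we write $mG\in\cE_L$ for its image. We will see that on $\cD_L$ this is the restriction to $T=0$.

If $\beta$ vanishes outside $J$, the flow of $H_\beta$ preserves $V_J$ and extends by the identity to $\bO_+$. Near $K$ it is generated by $\beta(z')\partial_{z'}$ plus $\beta'(z')$ times the Liouville field. In particular it carries each $R_a\bK$ to some $R_{a'}\bK$.

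\subsection{Morphisms Modulo $T$}

\begin{proposition}\label{modT}
For $F,G\in\cD_L$ and $0<a<1$, the maps
$$\Hom(F,G/T)\longrightarrow\Hom(F,G*A_a)\xrightarrow{\ m\ }\Hom(mF,mG)$$
are isomorphisms. Here $m(G*A_a)$ is identified with $mG$ by the map $G\to G*A_a$.
\end{proposition}

\begin{proof}
Put $C=G*A_a$. By (S2), $\Hom(F,C)=\Hom_{\bO_+}(F,C)$.

Choose $J\supset[-a,0]$ of length less than $1$. Choose $\beta\ge0$, compactly supported in $J$ and equal to $1$ near $[-a,0]$. By Lemma \ref{cont}(2), the image of $C$ in $\cQ(\bO_+)$ is the cone of a continuation map for $H_\beta$. By Lemma \ref{cont}(3), it is right orthogonal to all objects that vanish on $V_J$. Therefore
$$\Hom(F,C)=\Hom_{V_J}(F,C).$$

Next we show that $\Hom_{V_J}(F,R_{-a}G)=0$. Choose $\beta\geq0$ to be positive exactly on $(\inf J,-a/2)$, and let $\phi_s$ be the flow of $H_\beta$ on $V_J$. This Hamiltonian vanishes on $\bK$. So $\Hom_{V_J}(F,-)$ inverts all the maps in the tower
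$$\cdots\to\phi_{-2}R_{-a}G\to\phi_{-1}R_{-a}G\to R_{-a}G.$$
The singular supports of its terms lie in levels of $z'$ that tend to $\inf J$. Hence the limit of the tower is zero, which proves the vanishing.

It follows that $\Hom(F,C)=\Hom_{V_J}(F,G)$, and by \eqref{local} the second map in the statement is an isomorphism. These isomorphisms are compatible as $a$ varies. By (S1), $G/T=\lim_{a\uparrow1}G*A_a$, so the first map is an isomorphism too.
\end{proof}

\subsection{The Two Fibres}

\begin{lemma}\label{extend}
The left adjoint of the restriction $\cQ(\bO)\to\cQ(\bO_+)$ sends $\cQ_\bK(\bO_+)$ into $\cD_L$.
\end{lemma}

\begin{proof}
Let $C$ be in the image. By (S3) it has $\tau\ge0$, so we only need to bound $SS(C)\cap\{\tau=0\}$. Let $p\in\Omega$ lie outside $\fc_+\times\R^k\times\{0\}$. Since $\fC$ is closed, the circle $\{p\}\times S\times\{0\}$ has a rotation invariant neighbourhood $O$ in which $SS(C)\subset\{\tau=0\}$. The rotation has Hamiltonian $\tau$. By Lemma \ref{cont}(1), all the maps $C\to R_aC$ are isomorphisms on $O$. Their colimit is zero by (S3), so $C$ vanishes on $O$.
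\end{proof}

The next lemma is the reason for asking that $f$ take values in $\R/2\Z$.

\begin{lemma}\label{double}
Every $E\in\cE_L$ is a direct summand of $mF$ for some $F\in\cD_L$.
\end{lemma}

\begin{proof}
Let $\varpi:N\times\R/2\Z\to N\times S$ be the double cover, and let $\bO_+'$ be the preimage of $\bO_+$. For $J=(-\frac43,\frac13)$, the set $V_J$ embeds in $\bO'_+$, and \eqref{local} holds there. So $E$ is represented by some $\widetilde E\in\cQ(\bO_+')$ with singular support in $\bK\cup V_J^c$.

Choose $\beta\ge0$, compactly supported in $J$ and equal to $1$ near $[-1,0]$. Let $\phi_s$ be the flow of $H_\beta$, and put
$$C=\Cone(\phi_{-1}\widetilde E\to\widetilde E).$$
By Lemma \ref{cont}(1), $C$ vanishes outside $\supp H_\beta\subset V_J$. Thus $SS(C)\subset\bK\cup R_{-1}\bK$ and $mC=E$.

Both copies of $\bK$ project to $\bK\subset\bO_+$, so $\varpi_!C\in\cQ_\bK(\bO_+)$. Since $\varpi^{-1}\varpi_!C=C\oplus R_1C$, its microlocalization has $E$ as a summand. Now apply Lemma \ref{extend}.
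\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The finiteness is Lemma \ref{ft}.

The category $\cD_L\otimes_{\Bbbk[T]}\Bbbk[T^{\pm1}]$ consists of the objects $G\in\cD_L$ with $G/T=0$. By Proposition \ref{modT} such an object has $mG=0$, so its singular support lies in $\{\tau=0\}$. Conversely, $T$ is invertible on objects with singular support in $\{\tau=0\}$. By \eqref{kunneth}, they form the $\Bbbk[T]$-linear category
$$\cQ_{\fc_+}(\Omega)\otimes Loc(S)=\cC_+\otimes_\Bbbk\Bbbk[T^{\pm1}].$$

The fibre $\cD_0$ at $T=0$ is the category of modules in $\cD_L$ over the algebra $A_1=\one/T$. It is compactly generated by the objects $F/T$ with $F\in\cD_L^c$. Fix $0<a<1$. As a $\Bbbk[T]$-algebra, $\End(A_a)=\Bbbk[T]/(T)$, so $A_a$ is an $A_1$-module. For $M\in\cD_0$, the relative convolution $M*_{A_1}A_a$ is a colimit of objects $F*A_a$ with $F\in\cD_L$. Hence it has singular support in $\fC\cup R_{-a}\fC$. We obtain a colimit preserving functor
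$$\overline m:\cD_0\to\cE_L,\qquad M\mapsto m(M*_{A_1}A_a),$$
with $\overline m(F/T)=m(F*A_a)=mF$.

On $\Hom_{\cD_0}(F/T,G/T)=\Hom(F,G/T)$, the functor $\overline m$ acts by composing with the module map $A_1\to A_a$ that extends $\one\to A_a$, and then applying $m$. Since $\Hom(\one,A_a)=\Bbbk$ lies in degree zero, the extension is unique up to homotopy. So this is the isomorphism of Proposition \ref{modT}.

If $F$ is compact, that proposition shows that $\Hom(mF,-)$ commutes with direct sums of objects in the image of $m$. By Lemma \ref{double} it commutes with all direct sums, so $mF$ is compact. Thus $\overline m$ is fully faithful on compact generators and sends them to compact objects. It is therefore fully faithful. Its image is closed under summands, so by Lemma \ref{double} it is an equivalence.
\end{proof}

\subsection{Full Faithfulness and Lifting}

\begin{proof}[Proof of Theorem \ref{functor}(1)]
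We regard $\cD^b_{L,\OO}$ as a full subcategory of $\cD_\OO=\cD_L\otimes_{\Bbbk[T]}\OO$. The module $\Hom(F,G)$ is a limit of perfect $\OO$-modules, so it is $T$-complete. Its reduction is $\Hom(F_0,G_0)$ by Theorem \ref{main}, and this is finite dimensional because $\cE_L^c$ is smooth. Hence $\Hom(F,G)$ is perfect.

We claim that $F$ is compact in $\cD_\OO$. The category $\cD_L\otimes_\Bbbk\OO$ is smooth over $\OO$ by Lemma \ref{ft}. It is linear over $\OO[T']$, where $T'=T\otimes1-1\otimes T$, and $\cD_\OO$ is its fibre at $T'=0$. Let $i^*$ and $i_*$ be restriction to this fibre and its right adjoint. The object $i_*F$ is proper over $\OO$, hence compact. So $i^*i_*F$ is compact. Since the fibre is cut out by one equation, there is an exact triangle
$$F[1]\to i^*i_*F\to F\xrightarrow{\kappa}F[2].$$
It follows that the cone of every power $\kappa^n$ is compact. But $\End(F)$ is bounded, so $\kappa^n=0$ for large $n$. Then $F$ is a summand of a shift of this cone, which proves the claim.

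By compactness,
\[\Hom(F,G)[T^{-1}]=\Hom(F,G[T^{-1}])=\Hom(\Phi_LF,\Phi_LG).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{functor}(2)]
Write $\cD_L$ as the category of modules over a semifree dg algebra $B$ over $\Bbbk[T]$. By Theorem \ref{main}, $E$ is given by an $A_\infty$-module structure over $B/T$ on a finite dimensional graded vector space $M$. We construct an $A_\infty$-module structure over $B$ on $M[[T]]$, including its differential, order by order. Suppose that the relations hold modulo $T^n$. The coefficient of $T^n$ in their error is a cocycle of degree $2$ in the bar complex computing $\End(E)$. By hypothesis it is a coboundary, so we can cancel it by changing the operations at order $T^n$. The limit is perfect over $\OO$ and reduces to $E$.
\end{proof}

\subsection{Weakly Exact and Exact Cobordisms}

\begin{proof}[Proof of Theorem \ref{functor}(3)]
We construct the section on one component of $K$ at a time and take the direct sum. So assume that $K$ is connected. Let $\varpi:\widehat N\to N\times S$ be the covering associated with the image of $\pi_1(\bK)$, and let $\widehat\bO_+$ be the preimage of $\bO_+$. Since $L$ is weakly exact and $\pi_1(X)\to\pi_1(N)$ is injective, this image meets $\pi_1(S)$ trivially. Therefore the component of the preimage of $U\times\C^{k+1}\times S$ that contains the lift of $\bK$ is
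$$V_\R=U\times\C^{k+1}\times\R.$$

Let $j_!$ be the left adjoint of the restriction $\cQ(\widehat\bO_+)\to\cQ(V_\R)$. We claim that $SS(j_!E)\subset\bK$ for every $E\in\cQ_\bK(V_\R)\simeq\cE_L$. Let $\widetilde E$ be any extension of $E$ to $\widehat\bO_+$. Let $\phi_s$ be the flow of $H_1=\chi$ on $V_\R$, extended by the identity, and put
$$C=\Fib\big(\widetilde E\to\colim_{s\to\infty}\phi_s\widetilde E\big).$$
On $V_\R$ the singular support of $\phi_s\widetilde E$ lies in $\{z'=s\}$. So the colimit vanishes there, and $C$ restricts to $E$. By Lemma \ref{cont}, $C$ is left orthogonal to the objects vanishing on $V_\R$, and $SS(C)\subset\supp H_1\subset V_\R$. Thus $C=j_!E$ and $SS(C)\subset\bK$, as claimed.

Locally on $N\times S$, the object $\varpi_!j_!E$ is a direct sum over the sheets of $\varpi$. So it lies in $\cQ_\bK(\bO_+)$. Near any point of $\bK$ only one sheet contributes, so its microlocalization is $E$. Lemma \ref{extend} now gives a functor $\Psi:\cE_L\to\cD_L$ with $m\Psi\simeq\mathrm{id}$.

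For $E\in\cE_L^b$, let $\widehat\Psi E$ send $P\in\cD_L^c$ to the $T$-completion of $\Hom(P,\Psi E)$. This is a complete $\OO$-module with finite dimensional reduction $\Hom(mP,E)$, so it is perfect. Hence $\widehat\Psi E$ is a lift of $E$. The map of perfect modules
$$\Hom(E,E')\otimes_\Bbbk\OO\to\Hom(\widehat\Psi E,\widehat\Psi E')$$
is the identity modulo $T$, so it is an isomorphism. We conclude by part (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{functor}(4)]
Now $f$ is real valued and bounded, say $|f|<c$. Repeat the construction with $\R$ in place of $S$, to get a category $\widetilde\cD$ of $\cQ(\Omega)$-valued sheaves on $\R$. An object $C\in\widetilde\cD$ is constant on $\{t<-c\}$ and on $\{t>c\}$, with values $C_-$ and $C_+$ in $\cC_+$.

By the preceding proof and Lemma \ref{extend}, the left adjoint of the restriction to $V_\R$ is a fully faithful functor $j_!:\cE_L\to\widetilde\cD$. By (S3), $(j_!E)_-=0$. Conversely, if $C_-=0$, then the cone of $j_!mC\to C$ is constant in $t$ and zero for $t\ll0$, so it is zero. Thus $\cE_L$ is equivalent to the subcategory $\{C_-=0\}$. This subcategory is closed under limits and colimits, and $C\mapsto C_+$ preserves both.

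We check that $C\mapsto C_+$ is fully faithful on it. Let $C,C'$ be two of its objects and $0<a'<a$. The cone of $R_{a'}C'\to R_aC'$ is right orthogonal to $C$. This follows from the first two paragraphs of the proof of Proposition \ref{modT}, with $J\subset(0,\infty)$. Letting $a'\to0$ and using (S1), we get $\Hom(C,C')=\Hom(C,R_aC')$. For $a>2c$, the sheaf $R_aC'$ is supported in $\{t>c\}$, where $C$ is constant. So
$$\Hom(C,R_aC')=\Hom\big(C_+,\Gamma((c,\infty),R_aC')\big)=\Hom(C_+,C'_+).$$

Finally, for $C=j_!E$ let $C^\circ$ be the cone of the natural map from the constant sheaf with value $C_+=\Gamma(\R,C)$ to $C$. Then $\pi_!C^\circ$ lies in $\cD_L$ and has microlocalization $E$. Moreover,
$$(\pi_!C^\circ)[T^{-1}]=\pi_!\colim_nR_nC^\circ=C_+[1]\otimes_\Bbbk\Bbbk[T^{\pm1}].$$
So $E\mapsto\pi_!C^\circ$ is the required section.
\end{proof}

\section{Examples and Applications}\label{apps}

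\subsection{Sheaves from Non-exact Cobordisms}

\begin{lemma}\label{rank}
If $F\in\cD^b_{L,\OO}$ and $F_0$ has microlocal rank $r$ on the positive end of $L$, then $\Phi_L(F)$ has microlocal rank $r$ along $\Lambda_+$.
\end{lemma}

\begin{proof}
Fix $p\in\Lambda_+\times\R$. By \eqref{end}, near the circle $\{p\}\times S\times\{0\}$ the set $\fC$ is the union of a zero section and one half of the conormal bundle of $\{t=g\}$. For $t\ne g(p)$, let $\mu_t$ be the microstalk at $(p,t,0)$. On $\cD_L$ it is corepresented by a compact object.

Take $a>0$ small and $t=g(p)-a/2$. Then $\mu_t(F)$ is a perfect $\OO$-module, and its generic fibre is the microstalk of $\Phi_L(F)$ at $p$. By Lemma \ref{cont}(1),
$$\mu_t(F)/T=\mu_t(F*A_1)\simeq\mu_t(F*A_a),\qquad\mu_{t+a}(F*A_a)=0.$$
The microstalks of $F*A_a$ on the three sheets meeting at $(p,g(p),0)$ form an exact triangle. So, up to a shift, $\mu_t(F)/T$ is the microstalk of $m(F*A_a)=F_0$. It has dimension $r$ and lies in one degree. Hence $\mu_t(F)$ is a shift of $\OO^r$.
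\end{proof}

\begin{proof}[Proof of Corollary \ref{exist}]
Put $E=(F_-,\mathscr L)\in\cE_L^b$. The fibre product defining $\cE_L$ gives an exact triangle
$$C^*(L,\Lambda_-;\mathscr{E}nd\,\mathscr L)\to\End(E)\to\End(F_-)\xrightarrow{+1}.$$
So $\Ext^2(E,E)=0$, and $E$ has a lift $F$. By Theorem \ref{functor}(1), $\End(\Phi_LF)$ and $\End(E)$ are the generic and special fibres of a perfect $\OO$-module. Semicontinuity and Lemma \ref{rank} show that $\Phi_LF$ has the required properties over $\KK$.

Since $\cC_+^c$ is of finite type, $\Phi_LF$ is defined over a finitely generated $\Bbbk$-subalgebra of $\KK$. After inverting one element of this subalgebra, the cohomology modules of its endomorphisms and of its microstalks are free. Let $F_+$ be its fibre at a maximal ideal.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Proposition \ref{sharp}]
(1) Let $X=T^*S^1$ and $\Lambda_\pm=\varnothing$. Let $L$ be a circle parallel to the zero section and disjoint from it. It is weakly exact, and
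$$\cE_L^b=Loc^b(S^1)\times Loc^b(S^1),\qquad\cC_+^b=Loc^b(S^1).$$
The objects of $Loc^b(S^1)$ with $H^0\End=\Bbbk$ are the shifts of rank $1$ local systems. Over $\mathbb F_q$, there are $2(q-1)$ such objects up to shift in $\cE_L^b$, and only $q-1$ in $\cC_+^b$. So no fully faithful functor exists.

(2) Let $X=\C^3$ and $\Lambda_\pm=\varnothing$. The skeleton is a point, so $\cC_+=0$. By \cite{EEMS}, there is an embedded Lagrangian $L\cong S^1\times S^2$ with vanishing Maslov class, and we may assume that it misses the origin. It is spin, so $\cE_L^b=Loc^b(L)\ne0$.

Suppose that $F$ lifts a nonzero local system. The reduction of $\End(F)$ lies in nonnegative degrees. So $\End(F)$ is represented by a complex of free $\OO$-modules in nonnegative degrees, and $H^0\End(F)$ is torsion free. By Theorem \ref{functor}(1) it vanishes after inverting $T$. Hence $\mathrm{id}_F=0$, a contradiction.
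\end{proof}

\end{document}
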